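\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ind}{{\rm Ind}}

\begin{document}

\title[Quintic trinomials]{Quintic trinomials and reduction modulo a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patsolic and Rouse parametrized the trinomials $T^{5}+aT+b$ that define a
quintic field $K$ by a curve of genus four, and described an elliptic quotient
of this curve and its root number. We give a short proof of their theorem that
can be checked entirely by hand. The quotient map is reduction modulo a cubic
factor of the polynomial defining $K$, and the root number is read off from a
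single exterior power. The argument applies to every quintic field. We also
show that when no trinomial defines $K$, the quotient may have no rational
point, so that the original statement needs a correction in that case.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In 1786, Bring showed that a general quintic can be brought to the form
$T^{5}+aT+b$ after adjoining square roots and a cube root to the ground field
(see \cite{CHM}). Over $\Q$ itself, being defined by a trinomial is a genuine
condition on a number field. One can ask which trinomials have a prescribed
Galois group, as Spearman and Williams \cite{SW} did in degree $5$ and Bruin
and Elkies \cite{BE} did in degrees $7$ and $8$. Patsolic and Rouse \cite{PR}
asked which trinomials define a prescribed quintic field.

Their main result is Theorem 1 of \cite{PR}. Its proof uses the canonical ring
of a genus four curve to form the quotient by an involution. The involution,
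the quotient and its Weierstrass model are then found by computer algebra over
a degree $10$ extension of $\Q(t)$, and the root number is obtained by
decomposing a representation for each of three Galois groups. The purpose of
this paper is to replace these steps by two short polynomial identities and
one determinant.

Throughout, $K=\Q[\alpha]$ is a field of degree $5$ and $g$ is the minimal
polynomial of $\alpha$. We list the roots $\alpha_{1},\ldots,\alpha_{5}$ of
$g$ in any order, and write $G\subseteq S_{5}$ for its Galois group. Put
\[
  g_{3}(T)=(T-\alpha_{1})(T-\alpha_{2})(T-\alpha_{3}).
\]
The coefficients of $g_{3}$ generate the field $L$ over which $g$ splits into
this cubic and a quadratic. Let $\delta\in L^{\times}$ be the discriminant of
$g_{3}$.

\begin{theorem}
\label{main}
The following hold for every quintic field $K$.
\begin{enumerate}
\item The equivalence classes of irreducible trinomials $T^{5}+aT+b\in\Q[T]$
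with a root in $K$ correspond bijectively to the rational points of a curve
$C_{K}/\Q$ of genus four.
\item There is a morphism $\phi:C_{K}\to D$ of degree $2$ onto a smooth plane
cubic, with $D$ and $\phi$ defined over $L$. The Jacobian of $D$ is the
elliptic curve
\[
  E: y^{2}=x^{3}-675\delta^{2}x-79650\delta^{3},\qquad j(E)=-25/2.
\]
If at least one trinomial as in (1) exists, then $D\cong E$ over $L$.
\item If $G$ is $F_{20}$, $A_{5}$ or $S_{5}$, and neither $2$ nor $5$ ramifies
in $K$, then $E/L$ has root number $+1$.
\item There is a morphism $\psi:D\to\P^{1}$ of degree $60$, defined over $L$,
such that $\psi\circ\phi$ maps $C_{K}(\Q)$ into $\P^{1}(\Q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{PR} does not distinguish between $D$ and $E$. Its proof
assumes that $\alpha$ is a root of some $T^{5}+tT+t$, and then $D\cong E$ by
part 2. For arbitrary $K$ the distinction is unavoidable:
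Proposition~\ref{counter} gives a field for which $C_{K}$ has no degree $2$
map over $L$ to any elliptic curve. So we prove the statement of \cite{PR} as
printed for every field defined by a trinomial, and a corrected statement for
the remaining fields.
\end{remark}

\begin{remark}
We take from \cite{PR} the definition of $C_{K}$, its description as a twist
of Bring's curve, the idea of dividing by a transposition, the function
$a^{5}/b^{4}$, and the appeal to formula \eqref{dok} below. The geometry of
the untwisted curve is also known. Its relation to elliptic curves of
conductor $50$ appears in \cite{Serre}, Section 8.3.2. Its elliptic quotients
are computed by Braden and Disney-Hogg (see \cite{BD}, Section 4.5 for a
transposition), and are used by Dogra in an appendix to \cite{BM}. Closest to
our treatment is the work of Korchm\'aros, Lia and Timpanella \cite{KLT}, who
obtain the quotient by projecting onto three coordinates and identify the
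image with a plane curve from \cite{RVZ}. What we add is the form of this
projection over $L$, the identification of the twisting parameter with
$\delta$, the uniform root number argument, and Proposition~\ref{counter}.
\end{remark}

Section 2 fixes notation and states the general facts that we quote. Section 3
constructs $C_{K}$, $D$ and $\phi$, and Section 4 completes the proof of
Theorem~\ref{main}. Section 5 contains two examples, on which the proof does
not depend.

\section{Background}

Two monic quintics $f_{1},f_{2}\in\Q[T]$ are called equivalent when
$f_{2}(T)=\lambda^{5}f_{1}(T/\lambda)$ for some $\lambda\in\Q^{\times}$, that
is, when the roots of $f_{2}$ are $\lambda$ times those of $f_{1}$.

For a number field $k$, write $G_{k}=\Gal(\Qbar/k)$. The group $G_{\Q}$ acts
on $\{1,\ldots,5\}$ by $\gamma(\alpha_{i})=\alpha_{\gamma(i)}$, and $G_{L}$ is
the stabilizer of the set $\{1,2,3\}$. For $\gamma\in G_{L}$, let
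$\chi(\gamma)$ be the sign of the permutation that $\gamma$ induces on this
set. Thus $\gamma(\sqrt{\delta})=\chi(\gamma)\sqrt{\delta}$.

Suppose that $E$ and $E_{0}$ are elliptic curves over $L$, and that
$\theta:E\to E_{0}$ is an isomorphism of elliptic curves over $\Qbar$ with
$\gamma(\theta)=\chi(\gamma)\theta$ for all $\gamma\in G_{L}$. Then $E$ is the
quadratic twist of $E_{0}$ by $\delta$ (see \cite{Silverman}, Section X.5),
and its Tate module is that of $E_{0}$ tensored with $\chi$. In particular,
the root number $w(E/L)$ equals the twisted root number $w(E_{0}/L,\chi)$.

We need two general properties of root numbers. Let $E_{0}$ be any elliptic
curve over $\Q$, of conductor $N$. First, global root numbers are invariant
under induction (\cite{DD}, Appendix A), so
\begin{equation}
\label{ind}
  w(E_{0}/L,\chi)=w(E_{0}/\Q,\Ind_{G_{L}}^{G_{\Q}}\chi).
\end{equation}
Second, for a self-dual Artin representation $\rho$ of $G_{\Q}$ that is
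unramified at the primes dividing $N$, Corollary 2 of \cite{VDok} gives
\begin{equation}
\label{dok}
  w(E_{0}/\Q,\rho)=w(E_{0}/\Q)^{\dim\rho}\cdot(\det\rho)(-N),
\end{equation}
where $\det\rho$ is regarded as a primitive Dirichlet character.

\section{The curve $C_{K}$}

We view $\P^{4}$ as the space of nonzero polynomials
$c(T)=c_{0}+\cdots+c_{4}T^{4}$ up to scaling. The five linear forms
$x_{i}=c(\alpha_{i})$ are coordinates on $\P^{4}$ over $\Qbar$. They are
permuted by $G_{\Q}$, so their power sums lie in $\Q[c_{0},\ldots,c_{4}]$.
Define $C_{K}\subseteq\P^{4}$ over $\Q$ by
\[
  \sum x_{i}=\sum x_{i}^{2}=\sum x_{i}^{3}=0.
\]
By Newton's identities, these equations say that $f(T)=\prod(T-x_{i})$ has the
form $T^{5}+aT+b$. The next proposition is part 1 of Theorem~\ref{main}.

\begin{proposition}
\label{curve}
The scheme $C_{K}$ is a smooth, geometrically irreducible curve of genus four.
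Sending $c$ to $f$ gives a bijection from $C_{K}(\Q)$ to the set of
equivalence classes of irreducible trinomials with a root in $K$.
\end{proposition}
\begin{proof}
At a point of $C_{K}(\Qbar)$ the $x_{i}$ are not all zero, so
$5f-Tf'=4aT+5b$ is a nonzero polynomial. Hence $\gcd(f,f')$ has degree at most
$1$, and the $x_{i}$ take at least four distinct values. By Vandermonde's
determinant, the Jacobian matrix $(kx_{i}^{k-1})$ has rank $3$. Thus $C_{K}$
is a smooth complete intersection of a quadric and a cubic in the hyperplane
$\sum x_{i}=0$. Such a curve is geometrically irreducible of genus four
(\cite{Hartshorne}, Exercise II.8.4).

A point of $C_{K}(\Q)$ is an element $\beta=c(\alpha)\in K^{\times}$, taken up
to $\Q^{\times}$, whose characteristic polynomial $f$ is a trinomial. As
$\beta$ has trace zero, it is irrational. It therefore generates $K$, and $f$
is irreducible. Rescaling $\beta$ moves $f$ through its equivalence class, and
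every irreducible trinomial with a root in $K$ arises in this way. For
injectivity we must show that $f$ has only one root in $K$. A second root
would give a nontrivial automorphism of $K$. Then $K$ would be Galois of
degree $5$, hence totally real, which contradicts $\sum x_{i}^{2}=0$.
\end{proof}

In the same way, we view $\P^{2}$ as the space of nonzero polynomials
$u(T)=u_{0}+u_{1}T+u_{2}T^{2}$ up to scaling, with coordinates
$x_{i}=u(\alpha_{i})$ for $i=1,2,3$ over $\Qbar$. Define
\[
  \phi(c)=\text{the remainder of $c$ on division by $g_{3}$}.
\]
This is a linear projection defined over $L$, and in our coordinates it reads
$(x_{1}:\cdots:x_{5})\mapsto(x_{1}:x_{2}:x_{3})$. Write
\[
  (T-x_{1})(T-x_{2})(T-x_{3})=T^{3}-sT^{2}+pT-q.
\]
Since $G_{L}$ permutes $x_{1},x_{2},x_{3}$, the forms $s,p,q$ lie in
$L[u_{0},u_{1},u_{2}]$. There is exactly one monic quadratic whose product
with this cubic has no $T^{4}$ or $T^{3}$ term. The product is
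\begin{equation}
\label{key}
  (T^{3}-sT^{2}+pT-q)(T^{2}+sT+s^{2}-p)=T^{5}-FT^{2}+AT+B,
\end{equation}
where
\[
  F=s^{3}-2sp+q,\qquad A=p(s^{2}-p)-sq,\qquad B=-q(s^{2}-p).
\]
These are forms over $L$ of degrees $3$, $4$ and $5$. Let $D\subseteq\P^{2}$
be the cubic $F=0$.

\begin{proposition}
\label{double}
The projection $\phi$ is a morphism from $C_{K}$ onto $D$, and all but
finitely many of its geometric fibers have two points.
\end{proposition}
\begin{proof}
By \eqref{key}, a point $(x_{1}:\cdots:x_{5})$ lies on $C_{K}$ if and only if
\[
  F(x_{1},x_{2},x_{3})=0\quad\text{and}\quad
  (T-x_{4})(T-x_{5})=T^{2}+sT+s^{2}-p.
\]
In particular, $x_{1}=x_{2}=x_{3}=0$ would force $x_{4}=x_{5}=0$. So $\phi$ is
defined on all of $C_{K}$, its image is $D$, and its fibers are the orbits of
the involution that exchanges $x_{4}$ and $x_{5}$. This involution moves a
point whose coordinates are the five fifth roots of unity, so it has only
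finitely many fixed points on $C_{K}$.
\end{proof}

\section{The elliptic curve $E/L$}

Let $E_{0}/\Q$ be the elliptic curve $y^{2}+xy+y=x^{3}-x-2$. Its standard
invariants are $(c_{4},c_{6},\Delta)=(25,1475,-2\cdot5^{4})$. Hence it has
good reduction away from $2$ and $5$, its $j$-invariant is $-25/2$, and it has
the short model $y^{2}=x^{3}-675x-79650$. The curve $E$ in Theorem~\ref{main}
is its quadratic twist by $\delta$.

\begin{proposition}
\label{jac}
The cubic $D$ is smooth, and its Jacobian is isomorphic to $E$ over $L$.
\end{proposition}
\begin{proof}
Make the substitution
\begin{equation}
\label{sub}
  x_{1}=x+y+2z,\qquad x_{2}=z-y,\qquad x_{3}=-2x-z,
\end{equation}
which has determinant $-5$. Setting $z=1$, we have $s=2-x$ and
$x_{1}x_{2}=x+2-(y^{2}+xy+y)$, so
\begin{align*}
  F &= s\bigl(s^{2}-2(x_{1}+x_{2})x_{3}\bigr)+(x_{3}-2s)x_{1}x_{2}\\
    &= 5(2-x)(x^{2}+2x+2)-5x_{1}x_{2}\\
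    &= 5(y^{2}+xy+y-x^{3}+x+2).
\end{align*}
We may therefore identify $E_{0}$, over $\Q$, with the symmetric cubic $F=0$
in a plane whose standard coordinates are $x_{1},x_{2},x_{3}$. The map
\[
  \iota:D\to E_{0},\qquad
  u\mapsto(u(\alpha_{1}):u(\alpha_{2}):u(\alpha_{3}))
\]
is then an isomorphism over $\Qbar$, and so $D$ is smooth.

The group $S_{3}$ acts on $E_{0}$ by permuting the $x_{i}$. Since
$j(E_{0})\ne0,1728$, the induced action on ${\rm Jac}(E_{0})=E_{0}$ is by a
homomorphism $S_{3}\to\{\pm1\}$. By \eqref{sub}, exchanging $x_{1}$ and
$x_{2}$ is the negation map $(x,y)\mapsto(x,-y-x-1)$, so this homomorphism is
the sign. For $\gamma\in G_{L}$, the conjugate $\gamma(\iota)$ is $\iota$
followed by a permutation of sign $\chi(\gamma)$. Hence
$\iota_{*}:{\rm Jac}(D)\to E_{0}$ satisfies
$\gamma(\iota_{*})=\chi(\gamma)\iota_{*}$, and ${\rm Jac}(D)$ is the twist of
$E_{0}$ by $\delta$.
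\end{proof}

If $P\in C_{K}(\Q)$, then $\phi(P)\in D(L)$, and so $D$ is isomorphic to its
Jacobian over $L$. Together with Propositions~\ref{double} and~\ref{jac}, this
proves part 2 of Theorem~\ref{main}. The next two propositions give parts 3
and 4.

\begin{proposition}
If $G$ is $F_{20}$, $A_{5}$ or $S_{5}$, and neither $2$ nor $5$ ramifies in
$K$, then $w(E/L)=1$.
\end{proposition}
\begin{proof}
Let $G_{\Q}$ act on $V=\C^{5}$ by $\gamma(e_{i})=e_{\gamma(i)}$, and put
$\rho=\bigwedge^{3}V$. The group $G$ is $2$-transitive, so it is transitive on
pairs of indices, and hence on the complementary triples. It therefore
permutes the ten lines $\C\,e_{i}\wedge e_{j}\wedge e_{k}$ transitively. The
line $\C\,e_{1}\wedge e_{2}\wedge e_{3}$ has stabilizer $G_{L}$, which acts on
it by $\chi$. Thus $\rho=\Ind_{G_{L}}^{G_{\Q}}\chi$.

The representation $\rho$ is real, hence self-dual. It is unramified at $2$
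and $5$, because the Galois closure of $K$ is. Each index lies in six triples,
so $\det\rho=(\det V)^{6}=1$. Now \eqref{ind} and \eqref{dok} give
\[
  w(E/L)=w(E_{0}/\Q,\rho)=w(E_{0}/\Q)^{10}=1.\qedhere
\]
\end{proof}

\begin{proposition}
The formula $\psi=(A^{5}:B^{4})$ defines a morphism $D\to\P^{1}$ of degree
$60$ over $L$. If $P\in C_{K}(\Q)$ corresponds to $T^{5}+aT+b$, then
$\psi(\phi(P))=(a^{5}:b^{4})\in\P^{1}(\Q)$.
\end{proposition}
\begin{proof}
If $F=A=B=0$, then \eqref{key} shows that $(T-x_{1})(T-x_{2})(T-x_{3})$
divides $T^{5}$, so $x_{1}=x_{2}=x_{3}=0$. Thus $A^{5}$ and $B^{4}$ are forms
of degree $20$ with no common zero on the cubic $D$, and they define a
morphism of degree $3\cdot20=60$. At $\phi(P)$, the left side of \eqref{key}
is $T^{5}+aT+b$, so $A=a$ and $B=b$.
\end{proof}

All four parts of Theorem~\ref{main} are now proved.

\section{Examples}

Suppose first that $G$ is solvable, so that $G\subseteq F_{20}$. Then $G_{L}$
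acts on $\{1,2,3\}$ through a group of order at most $2$, and we may number
the roots so that it fixes $3$. It exchanges $\alpha_{1}$ and $\alpha_{2}$
exactly when it negates $\sqrt{\delta}$. Putting $2y+x+1=\eta\sqrt{\delta}$
and $z=1$ in \eqref{sub} therefore gives an isomorphism over $L$ from $D$ to
the model $\delta\eta^{2}=4x^{3}+x^{2}-2x-7$ of $E$, whether or not a
trinomial defines $K$. On this model,
\[
  s=2-x,\qquad p=-x^{3}-2x^{2}-5x+1,\qquad q=(2x+1)(x^{3}-2x-4),
\]
and so
\[
  \psi=-\frac{(x^{6}+3x^{5}+15x^{4}+25x^{3}+10x^{2}-2x-11)^{5}}
  {\bigl((2x+1)(x^{3}-2x-4)(x+3)(x^{2}+1)\bigr)^{4}}.
\]
Up to the choice of an isomorphism $D\cong E$, this one formula covers both
fields treated in Section 5 of \cite{PR}, where $\psi$ is found by
interpolation (taking $145$ hours for $\Q[\sqrt[5]{18}]$).

Our second example shows that $D$ cannot always be replaced by an elliptic
curve. Here we use Wiman's theorem that the only automorphisms of Bring's
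curve $\sum x_{i}=\sum x_{i}^{2}=\sum x_{i}^{3}=0$ over $\C$ are the $120$
permutations of the coordinates (see \cite{BD}, Section 2.3).

\begin{proposition}
\label{counter}
Let $g=T^{5}-7T^{3}+3$. Then $D(L)$ is empty, and there is no morphism of
degree $2$ over $L$ from $C_{K}$ to an elliptic curve over $L$.
\end{proposition}
\begin{proof}
The polynomial $g$ is irreducible modulo $2$ and has exactly three real roots,
so $G=S_{5}$. We have $g\equiv T^{3}(T^{2}-1)\pmod{3}$ and $g(0)=3$, so by
Hensel's lemma $g$ has an Eisenstein cubic factor in $\Z_{3}[T]$. As
$G=S_{5}$, we can embed $\Qbar$ in $\Qbar_{3}$ so that this factor is $g_{3}$.
Then $L\subseteq\Q_{3}$, and $v(\alpha_{i})=1/3$ for $i\leq3$, where $v$ is
the valuation with $v(3)=1$.

Take any point $u\in\P^{2}(\Q_{3})$, scaled so that $\min v(u_{j})=0$. The
three values $x_{i}=u(\alpha_{i})$ have a common valuation
$r\in\{0,1/3,2/3\}$. If $r=0$, they all reduce to the unit $u_{0}$, and $F$
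reduces to $10u_{0}^{3}\ne0$. If $r>0$, then $v(q)=3r$ and $v(p)\geq2r$. Also
$v(s)>r$, because $s\in\Q_{3}$ and $r$ is not an integer. Hence
$v(F)=v(s^{3}-2sp+q)=3r$. In both cases $F\ne0$, so $D(\Q_{3})$ and $D(L)$ are
empty.

A morphism of degree $2$ over $L$ from $C_{K}$ to a smooth curve is the
quotient by an involution defined over $L$. By Wiman's theorem, this
involution is a permutation of the $x_{i}$. Galois acts on these permutations
by conjugation, so the involution commutes with the image $S_{3}\times S_{2}$
of $G_{L}$. The only such involution is $(4\,5)$. The target is therefore
isomorphic to $D$ over $L$, and has no $L$-rational point.
\end{proof}

\end{document}
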